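\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\frS}{\mathfrak S}
\newcommand{\frH}{\mathfrak H}
\newcommand{\frs}{\mathfrak s}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\hH}{\widehat H}
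\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\ovX}{\overline X}
\newcommand{\iu}{\mathtt i}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\Orl}{Orl}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Integral mirror symmetry and non-abelian orbifolds]
{Integral Mirror Symmetry, Non-Abelian Orbifolds\\ and Takai Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mirror symmetry in topological $K$-theory, torsion included, for the quotient of a Fermat type Landau-Ginzburg model by an arbitrary group of monomial symmetries, and for the corresponding quotients of Calabi-Yau hypersurfaces. The mirror carries an explicit twist, and no parity condition on the group is needed. For odd-dimensional hypersurfaces in projective space, the isomorphism sends central charges to periods. We deduce that the mirror pair proposed by Aspinwall and Morrison in 1994 is mirror over $\ZZ$: the $\hGamma$-integral structure of one threefold is the integral variation of Hodge structure of the other, and their $K$-groups are exchanged.
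\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}\label{subsec:overview}
Mirror symmetry exchanges the two types of D-branes on a Calabi-Yau $n$-fold, and the charges of D-branes lie in topological $K$-theory. A mirror pair $\cX,\cX^\vee$ should therefore satisfy
\begin{equation}\label{eq:conj}
K^i(\cX)\cong K^{i+n}(\cX^\vee),
\end{equation}
in such a way that central charges on one side become periods on the other. See Doran-Morgan \cite{DM} for a conjecture of this kind for threefolds. The statement is finer than the exchange of Hodge numbers or of Yukawa couplings. It sees torsion, and it distinguishes between commensurable lattices in one variation of Hodge structure.

The first mirror pairs were built by Greene-Plesser \cite{GP} from a polynomial of Fermat type
\[
W=x_1^{d_1}+\cdots+x_N^{d_N},\qquad d_i\ge2 .
\]
This polynomial has two kinds of symmetries:
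\begin{itemize}
\item the group $A=\prod_i\bmu_{d_i}$ of diagonal symmetries, which is its own Pontryagin dual;
\item the group $\frS$ of permutations of the variables preserving the exponents.
\end{itemize}
The mirror of the quotient by $G\subset A$ is the quotient by the annihilator $G^*\subset A$ \cite{GP,BH}. The following is known.
\begin{enumerate}
\item\textbf{Abelian groups.} Chiodo-Ruan \cite{CR} proved the exchange of orbifold Hodge numbers. Iritani \cite{Ir2} compared integral structures for toric complete intersections, and Futaki-Ueda \cite{FU} proved homological mirror symmetry for $(W,A)$.
\item\textbf{Non-abelian groups.} Following an idea of Takahashi, Ebeling and Gusein-Zade \cite{EG} proposed that $G\rtimes S$ is mirror to $G^*\rtimes S$ when $S\subset\frS$ satisfies a \emph{parity condition}: every subgroup of $S$ has a fixed space of even codimension. They proved a duality of equivariant Euler characteristics. Mirror maps between complex state spaces were constructed under various hypotheses in \cite{PWW,BI,CJMPW}.
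\end{enumerate}
To our knowledge, no integral statement was available in the second case, even for the early example of Aspinwall-Morrison \cite{AM}. In this paper we prove \eqref{eq:conj} for these orbifolds.

We allow an arbitrary subgroup $H\subset A\rtimes\frS$. Let $G=H\cap A$, let $S$ be the image of $H$ in $\frS$, and set $H^\vee=G^*\rtimes S$. The mirror of $(W,H)$ is $(W,H^\vee)$ together with a twist $\tau_H$ of $K$-theory. The twist consists of the permutation representation $\RR^N$ of $S$ and a $2$-cocycle, which is trivial when $H=G\rtimes S$. We write $K^*(W,H)$ for the $H$-equivariant $K$-theory of the pair $(\CC^N,\{\Re W>0\})$. Precise versions of the following statement are Theorems \ref{thm:LG}, \ref{thm:CY} and \ref{thm:period}.

\begin{thm}\label{thm:intro}
{\rm(i)} For every $H\subset A\rtimes\frS$ there is an isomorphism
\[
K^*(W,H)\cong K^*(W,H^\vee;\tau_H).
\]

{\rm(ii)} Suppose that $\sum_i1/d_i=1$, that $H$ contains the grading group, and that $H\subset(A\cap SL_N)\rtimes\frS$. Then the quotients $\cX,\cX^\vee$ of the Calabi-Yau hypersurface $\{W=0\}$ by $H,H^\vee$ satisfy $K^*(\cX)\cong K^*(\cX^\vee;\tau_H)$. In particular, \eqref{eq:conj} holds if $H=G\rtimes S$ and $\RR^N$ is a spin$^c$ representation of $S$, for instance if $|S|$ is odd.

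{\rm(iii)} If moreover $d_1=\dots=d_N=N$ is odd and at least $5$, the isomorphism in {\rm(ii)} sends the central charges of the $\hGamma$-integral structure to periods of the Dwork pencil.
\end{thm}

The parity condition is thus replaced by a twist (see Remark \ref{rem:parity}). A twist of the same nature occurs in T-duality for tori with a finite group action; see Gomi-Thiang \cite{GT}.

We obtain (i) from Takai duality \cite{Tak} for crossed products. The crossed product of the one-variable model $(\CC,x^d)$ by $\bmu_d$ turns out to be equivalent to the suspension of the same model. The equivalence is made of Bott periodicity and two explicit homomorphisms of $C^*$-algebras, so its tensor powers are equivariant under permutations. The $N$ suspension co-ordinates are permuted as well, and they produce the twist by $\RR^N$. To pass to (ii) we prove a topological form of Orlov's equivalence \cite{Orl}, using the windows of Herbst-Hori-Page \cite{HHP} and Segal \cite{Seg}. For (iii) we use the Mellin-Barnes formula of Chiodo-Iritani-Ruan \cite{CIR}.

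\subsection{The Aspinwall-Morrison pair}\label{subsec:AM}
Consider the Dwork pencil of quintics
\[
X_u=\{x_1^5+\dots+x_5^5-u\,x_1\cdots x_5=0\},\qquad u^5\neq5^5 .
\]
Let $\zeta=e^{2\pi\iu/5}$. Let $G_k\subset\bmu_5^5$ consist of the elements $(\zeta^{q(1)},\dots,\zeta^{q(5)})$, where $q$ is a polynomial over $\ZZ/5$ of degree less than $k$. Let $\ZZ/5$ permute the variables cyclically, and set
\[
\Gamma_1=(G_2\rtimes\ZZ/5)/G_1,\qquad \Gamma_2=(G_3\rtimes\ZZ/5)/G_1 .
\]
The group $\Gamma_1\cong(\ZZ/5)^2$ acts freely, and we put $\ovX=X_0/\Gamma_1$. The group $\Gamma_2$ is non-abelian of order $125$. Let $Y_u$ be the crepant resolution $\Gamma_2\text{-Hilb}(X_u)$ of $X_u/\Gamma_2$.

Aspinwall-Morrison \cite{AM} proposed that $\ovX$ is mirror to $Y_u$. Their point was that the chiral ring cannot test this proposal. Indeed, over $\QQ$ the variation $H^3(Y_u)$ is that of the usual mirror quintic (see also Szendr\H{o}i \cite{Sz}). The proposal has to be tested over $\ZZ$.

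\begin{thm}\label{thm:AM}
{\rm(i)} There are isomorphisms $K^i(\ovX)\cong K^{i+1}(Y_u)$.

{\rm(ii)} Near $u=\infty$, the mirror map identifies the variation of Hodge structure $H^3(Y_u,\ZZ)/\Tors$ with the A-model variation of $\ovX$ endowed with its $\hGamma$-integral structure. The intersection form and the Euler pairing agree up to sign.

{\rm(iii)} We have $\Tors K^0(\ovX)\cong\Tors K^1(Y_u)\cong(\ZZ/5)^2$, and
\[
H_1(\ovX,\ZZ)\cong(\ZZ/5)^2,\quad \Br(\ovX)=0,\quad
H_1(Y_u,\ZZ)\cong\ZZ/5,\quad \Br(Y_u)\cong\ZZ/5 .
\]
\end{thm}

For toric hypersurfaces, Batyrev-Kreuzer \cite{BK} found that mirror symmetry exchanges $H_1$ with the Brauer group. Part (iii) shows that this exchange fails for the present pair, while \eqref{eq:conj} holds.

Our results concern polynomials of Fermat type, and we compare periods only along the Dwork pencil. We do not construct an equivalence of categories.

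\subsection{Plan of the paper}
Section \ref{sec:setup} contains the definitions and the precise statements. Section \ref{sec:Takai} treats Landau-Ginzburg orbifolds. In Section \ref{sec:CY} we pass to hypersurfaces and compare central charges with periods. Section \ref{sec:AM} contains the proof of Theorem \ref{thm:AM}.

\medskip\noindent\textbf{Notation}

\medskip
\begin{tabular}{ll}
$V$, $V^\pm$ & $\CC^N$ and its subsets $\{\pm\Re W>0\}$\\
$\Sigma$ & $\{x\in V: x_i^{d_i}\ge0\text{ for all }i\}$ (\S\ref{subsec:LG})\\
$\kappa$, $\theta_a$ & Koszul class and thimble classes (\S\ref{subsec:LG})\\
$H^\vee$, $\tau_H$ & mirror group and its twist (\S\ref{subsec:mirror})\\
$J$ & grading group (\S\ref{subsec:hyp})\\
$Z(E)$ & central charge (\S\ref{subsec:Gamma})
\end{tabular}

\section{$K$-groups and main statements}\label{sec:setup}

\subsection{Landau-Ginzburg orbifolds}\label{subsec:LG}
We write $K^*_H$ for equivariant complex $K$-theory, graded by $\ZZ/2$, and $K^*_{H,c}$ for its compactly supported version. A \emph{twist} of a finite group $H$ is a pair $\tau=(T,\omega)$, where $T$ is a real representation and $\omega$ is a $2$-cocycle with values in some $\bmu_m$. Let $H_\omega$ be the central extension of $H$ by $\bmu_m$ defined by $\omega$. We define $K^*_H(Y,Y';\tau)$ to be the direct summand of
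\[
K^*_{H_\omega}\bigl((Y,Y')\times(T,T\setminus0)\bigr)
\]
on which $\bmu_m$ acts by the tautological character. If $\omega$ is trivial and $T$ is spin$^c$, the Thom isomorphism shows that twisting just shifts the degree by $\dim T$.

\begin{defn}
For $H\subset A\rtimes\frS$ we set $K^*(W,H;\tau)=K^*_H(V,V^+;\tau)$. We omit $\tau$ when it is trivial.
\end{defn}

See \cite{BD} for the relation of such groups to matrix factorizations, which we do not need. Let $\Sigma_d=\{x\in\CC:x^d\ge0\}$ be the union of $d$ rays, and let $\Sigma=\prod_i\Sigma_{d_i}$. The following lemma goes back to Pham \cite{Ph}.

\begin{lem}\label{lem:Pham}
We have $K^*(W,H)=K^*_{H,c}(\Sigma)$, and similarly in the presence of a twist.
\end{lem}

\begin{proof}
Consider the homotopy $z\mapsto(1-s)z+s\max(\Re z,0)$, $0\le s\le1$. It is radial on $\{\Re z\le0\}$ and preserves $\{\Re z>0\}$. Hence it lifts along $z=x^d$ to a $\bmu_d$-equivariant deformation retraction of $\CC$ onto $\Sigma_d$, during which $\Re x^d$ does not decrease. The product of these retractions is $A\rtimes\frS$-equivariant and retracts $(V,V^+)$ onto $(\Sigma,\Sigma\setminus0)$. Since $\Sigma$ is a cone with compact base, the lemma follows.
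\end{proof}

The Koszul complex of $x_1,\dots,x_N$ is exact on $V^+$ and defines the \emph{Koszul class} $\kappa\in K^0(W,A)$. For $a\in A$, the orthant $a\cdot\RR_{>0}^N$ is open in $\Sigma$. Its Bott class, extended by zero, is the \emph{thimble class} $\theta_a\in K^N(W,\{1\})$.

\subsection{The mirror orbifold}\label{subsec:mirror}
Put $\zeta_i=e^{2\pi\iu/d_i}$. For $a=(\zeta_i^{\alpha_i})$ and $b=(\zeta_i^{\beta_i})$ in $A$, set
\[
\pair ab=\prod_i\zeta_i^{\alpha_i\beta_i},\qquad \chi_b=\pair{\,\cdot\,}{b}.
\]
This pairing is perfect and $\frS$-invariant. The annihilator of $G\subset A$ is denoted by $G^*$.

Let $H\subset A\rtimes\frS$, and let $G$ and $S$ be as in \S\ref{subsec:overview}. The group $G$ is $S$-invariant. For $s\in S$ choose $c(s)\in A$ with $c(s)s\in H$. It is unique modulo $G$.

\begin{defn}
The \emph{mirror} of $H$ is the group $H^\vee=G^*\rtimes S$ with the twist $\tau_H=(\RR^N,\omega_H)$. Here $H^\vee$ acts on $\RR^N$ through $S$ by permuting the co-ordinates, and
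\[
\omega_H(bs,b's')=\pair{c(s)}{s(b')}^{-1}.
\]
\end{defn}

\begin{rem}\label{rem:parity}
For $H\subset A$ the twist is a shift of degree by $N$. The same holds for $H=G\rtimes S$ with $|S|$ odd, because $\RR^N$ is then the sum of a trivial and a complex representation. On the other hand, let $S$ be the Klein four-group in the alternating group on five letters. It violates the parity condition. Its preimage in $\mathrm{Spin}(5)$ is the quaternion group, so the twist amounts to a shift together with a non-trivial discrete torsion.
\end{rem}

\subsection{Calabi-Yau orbifolds}\label{subsec:hyp}
Assume that $\sum_i1/d_i=1$. Let $d$ be the least common multiple of the $d_i$, and let $\CC^\times$ act on $V$ with weights $w_i=d/d_i$. Then $\sum_iw_i=d$. The \emph{grading group} is $J=\bmu_d\subset\CC^\times$. It is central in $A\rtimes\frS$, and $J^*=A\cap SL_N$.

For $H\supset J$, put $\hH=H\cdot U(1)\subset GL(V)$ and $L=W^{-1}(0)\setminus0$. The quotient of the hypersurface $\{W=0\}\subset\PP(w_1,\dots,w_N)$ by $H/J$ is the orbifold $\cX_H=[L/H\cdot\CC^\times]$. For a twist $\tau$ of $H/J=\hH/U(1)$, its $K$-theory is
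\[
K^*(\cX_H;\tau)=K^*_{\hH}(L;\tau).
\]
We call $H$ \emph{admissible} if $J\subset H\subset J^*\rtimes\frS$. In this case $H^\vee$ is admissible. Moreover $c(s)\in J^*$, so that $\tau_H$ is pulled back from $H^\vee/J$.

\subsection{$\hGamma$-integral structure}\label{subsec:Gamma}
In this subsection $d_1=\dots=d_N=N$, where $N\ge5$ is odd. We put $\zeta=e^{2\pi\iu/N}$ and
\[
W_u=W-u\,x_1\cdots x_N,\qquad X_u=\{W_u=0\}\subset\PP^{N-1},\qquad X=X_0 .
\]
The hypersurface $X_u$ is smooth for $u^N\neq N^N$. It carries the holomorphic form $\Omega_u=\Res(\iota\,dx/W_u)$, where $dx=dx_1\wedge\dots\wedge dx_N$ and $\iota$ is the contraction with $\sum_ix_i\partial_i$.

The A-model variation of Hodge structure of $X$ is the trivial bundle with fibre $H^{\rm even}(X,\CC)$, with the quantum connection and the filtration by degree. Iritani \cite{Ir1} and Katzarkov-Kontsevich-Pantev \cite{KKP} attach to $E\in K^0(X)$ a flat section $\frs(E)$. Up to a constant, it is obtained by applying the fundamental solution to $\hGamma_X\,(2\pi\iu)^{\deg/2}\ch(E)$. These sections form the \emph{$\hGamma$-integral structure}, and the polarization restricts on them to the Euler pairing.

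Let $p$ be the hyperplane class, and set
\[
\frH(v)=\sum_{n\ge0}v^{\,n+\frac p{2\pi\iu}}\,
\frac{\Gamma(1+Nn+N\frac p{2\pi\iu})}{\Gamma(1+n+\frac p{2\pi\iu})^N},
\qquad
Z(E)=\int_X\ch(E^\vee)\,\frH(v)\,\Td_X .
\]
We call $Z(E)$ the \emph{central charge} of $E$. We use two published results about it.

First, Givental's mirror theorem \cite{Giv} has the following form \cite[\S\S4.3, 5.3]{CIR}. After pull-back by the mirror map $v\mapsto p\log v+O(v)$, the function $Z(E)$ is the pairing of $\frs(E)$ with a generator, independent of $E$, of the smallest piece $H^0(X,\CC)$ of the Hodge filtration.

Second, let $\gamma$ be a path in the $(\log v)$-plane which goes from large negative to large positive real values through the strip $0<\Im\log v<2\pi$. Put $u=v^{-1/N}$. By \cite[\S\S4.3--4.4]{CIR} (the case $l=1$ there), the analytic continuation of $\frH$ along $\gamma$ is
\begin{equation}\label{eq:MB}
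\frac{2\pi\iu}{N}\sum_{k\ge1,\ N\nmid k}
\frac{\zeta^ke^p}{\zeta^ke^p-1}\cdot
\frac{(-1)^{k-1}u^k}{(k-1)!\,\Gamma(1-\frac kN)^N},\qquad |u|<N .
\end{equation}

\subsection{Statements of the main results}

\begin{thm}\label{thm:LG}
For every subgroup $H\subset A\rtimes\frS$ there is an isomorphism of $\ZZ/2$-graded groups
\[
\Mir_H\colon K^*(W,H)\longrightarrow K^*(W,H^\vee;\tau_H),
\]
and these isomorphisms have the following properties.

{\rm(i)} For $G=H\cap A$ we have $\Mir_G\circ\res^H_G=\res^{H^\vee}_{G^*}\circ\Mir_H$.

{\rm(ii)} For $G'\subset G\subset A$ we have $\Mir_{G'}\circ\res^G_{G'}=\ind_{G^*}^{G'^*}\circ\Mir_G$.

{\rm(iii)} We have $\Mir_A(\chi_a\kappa)=\pm\theta_a$, with a sign independent of $a\in A$.
\end{thm}

\begin{thm}\label{thm:CY}
Suppose that $\sum_i1/d_i=1$ and that $H$ is admissible. Then $\Mir_H$ induces an isomorphism
\[
\Mir\colon K^*(\cX_H)\longrightarrow K^*(\cX_{H^\vee};\tau_H).
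\]
\end{thm}

In the situation of \S\ref{subsec:Gamma}, let $\pi$ denote the covering map from $X$ to $\cX_H$ or to $\cX_{H^\vee}$. The pull-back of $\tau_H$ to $X$ is a shift by the odd number $N$. Hence $\pi^*\Mir E\in K^1(X)$ for $E\in K^0(\cX_H)$. We transport this class to $X_u$ over the disc $|u|<N$.

\begin{thm}\label{thm:period}
In the situation of \S\ref{subsec:Gamma}, let $H$ be admissible. There is a constant $C\ne0$ such that, for all $E\in K^0(\cX_H)$, the continuation of $Z(\pi^*E)$ along $\gamma$ equals
\[
C\,u\int_{X_u}\ch(\pi^*\Mir E)\wedge\Omega_u .
\]
\end{thm}

\subsection{Flowchart of the proof}
The isomorphism of Theorem \ref{thm:CY} goes down the left column, along the bottom row, and up the right column of the following diagram.
\[
\begin{array}{ccc}
K^*(\cX_H)&&K^*(\cX_{H^\vee};\tau_H)\\[3pt]
\big\downarrow\ \text{\scriptsize Proposition \ref{pro:window}}&&
\big\uparrow\ \text{\scriptsize Proposition \ref{pro:window}}\\[3pt]
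K^*(W,H)&&K^*(W,H^\vee;\tau_H)\\[3pt]
\big\downarrow\ \text{\scriptsize Proposition \ref{pro:Takai}}&&
\big\uparrow\ \text{\scriptsize Proposition \ref{pro:zigzag}}\\[3pt]
K^{H^\vee,\omega_H}_*\bigl(C_0(\Sigma)\rtimes A\bigr)&
\xrightarrow{\ \text{Bott}\ }&
K^{H^\vee,\omega_H}_*\bigl((C_0(\Sigma)\rtimes A)\otimes C_0(V)\bigr)
\end{array}
\]

\section{Computing the dual of a Landau-Ginzburg orbifold}\label{sec:Takai}

We use the equivariant $K$-theory $K^\Gamma_*$ of $C^*$-algebras for finite groups $\Gamma$; see \cite[\S\S11, 20]{Bl}. It is homotopy invariant and has long exact sequences. For a finite-dimensional unitary representation $U$ of $\Gamma$, the following two maps induce isomorphisms:
\begin{itemize}
\item the map $\sB\to\sB\otimes\operatorname{End}(U)$ given by an invariant projection of rank one (stability);
\item the product with the Thom class, from $K^\Gamma_*(\sB)$ to $K^\Gamma_*(\sB\otimes C_0(U))$ (Bott periodicity).
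\end{itemize}
The Green-Julg theorem states that $K^\Gamma_*(\sB)=K_*(\sB\rtimes\Gamma)$. We normalize it so that an equivariant vector bundle corresponds to its left module of sections. Restriction and induction then become restriction and extension of scalars. We write $K_*^{\Gamma,\omega}(\sB)$ for the summand of $K_*^{\Gamma_\omega}(\sB)$ on which $\bmu_m$ acts tautologically. It is the $K$-theory of the twisted crossed product $\sB\rtimes_\omega\Gamma$. All algebras below are nuclear, so tensor products preserve exact sequences.

\subsection{Takai duality}
Let $u_a$ ($a\in A$) be the standard unitaries of $C_0(\Sigma)\rtimes A$. The \emph{dual action} of $b\in A$ fixes $C_0(\Sigma)$ and sends $u_a$ to $\pair ab^{-1}u_a$. Together with the permutations, it defines an action of $A\rtimes\frS$ on the crossed product.

\begin{pro}\label{pro:Takai}
There are isomorphisms
\[
K^*(W,H)\cong K_*^{H^\vee,\omega_H}\bigl(C_0(\Sigma)\rtimes A\bigr)
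\]
satisfying the analogues of {\rm(i)} and {\rm(ii)} in Theorem \ref{thm:LG}.
\end{pro}

\begin{proof}
Let $Q=(A\rtimes S)/H$. By Lemma \ref{lem:Pham} and the Green-Julg theorem,
\[
K^*(W,H)=K^*_{A\rtimes S,c}(\Sigma\times Q)=K_*(\sA_H),
\qquad
\sA_H:=\bigl(C_0(\Sigma)\otimes C(Q)\bigr)\rtimes(A\rtimes S).
\]
The map $a\mapsto aH$ identifies $A/G$ with $Q$. Hence the functions $v_b(aH)=\pair ab^{-1}$, $b\in G^*$, form a basis of $C(Q)$. Since $c(s)s\in H$, we have $s^{-1}aH=s^{-1}(a\,c(s))H$. Let $w_s$ be the unitary attached to $s\in S$. We obtain the relations
\[
v_bv_{b'}=v_{bb'},\qquad
v_bu_av_b^{-1}=\pair ab^{-1}u_a,\qquad
w_sv_bw_s^{-1}=\pair{c(s)}{s(b)}^{-1}v_{s(b)},
\]
and $v_b$ commutes with $C_0(\Sigma)$. Thus conjugation by $v_bw_s$ gives the action of $bs\in H^\vee$ on $C_0(\Sigma)\rtimes A$, and the elements $v_bw_s$ multiply with the cocycle $\omega_H$. Every element of $\sA_H$ is uniquely a combination of the $v_bw_s$ with coefficients in $C_0(\Sigma)\rtimes A$. Therefore
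\[
\sA_H=\bigl(C_0(\Sigma)\rtimes A\bigr)\rtimes_{\omega_H}H^\vee .
\]

For (i), restrict scalars along $\sA_G\subset\sA_H$. In the first description of these algebras this is $\res^H_G$, and in the second it is $\res^{H^\vee}_{G^*}$. For (ii), extend scalars along $\sA_G\subset\sA_{G'}$. In the first description this is the pull-back along $A/G'\to A/G$, that is, $\res^G_{G'}$. In the second it is $\ind_{G^*}^{G'^*}$.
\end{proof}

\subsection{The crossed product in one variable}
In the rest of this section, $d\ge2$ denotes an arbitrary exponent and $\zeta=e^{2\pi\iu/d}$. Let $\sM_d$ be the algebra of endomorphisms of a Hilbert space with orthonormal basis $\delta_j$, $j\in\ZZ/d$. Let $e_j$ be the projection onto $\delta_j$, and let $\sD_d$ be the span of the $e_j$. We let $\zeta\in\bmu_d$ act by conjugation with the shift $\delta_j\mapsto\delta_{j+1}$. Set
\[
\sE_d=\{f\in C_0([0,\infty),\sM_d): f(0)\in\sD_d\}.
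\]

\begin{lem}\label{lem:E}
The algebra $C_0(\Sigma_d)\rtimes\bmu_d$, with the dual action, is isomorphic to $\sE_d$. At the origin, $e_j$ corresponds to the character $a\mapsto a^j$.
\end{lem}

\begin{proof}
For $r\ge0$, represent the crossed product on functions $\phi$ on $\bmu_d$ by
\[
(f\phi)(\xi)=f(\xi r)\phi(\xi),\qquad (u_a\phi)(\xi)=\phi(a^{-1}\xi).
\]
The matrix entries of $\sum_af_au_a$ are the functions $r\mapsto f_a(\xi r)$. They are arbitrary elements of $C_0[0,\infty)$, subject only to the condition that the value at $r=0$ is independent of $\xi$. This condition says that the operator at $r=0$ is a combination of the $u_a$. Take $\delta_j(\xi)=\xi^{-j}$. Then $u_a\delta_j=a^j\delta_j$, so the $u_a$ span $\sD_d$. The shift is the multiplication by $\xi^{-1}$. Conjugation by it fixes $f$ and sends $u_a$ to $a^{-1}u_a$, and this is the dual action of $\zeta$.
\end{proof}

\subsection{Tensor powers}
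We consider families $\sB=(\sB_d)_{d\ge2}$, where $\sB_d$ is a $\bmu_d$-algebra, and families $\phi=(\phi_d)$ of equivariant homomorphisms. For $I\subset[N]:=\{1,\dots,N\}$, put
\[
\sB^I=\bigotimes_{i\in I}\sB_{d_i},\qquad \phi^I=\bigotimes_{i\in I}\phi_{d_i}.
\]
The stabilizer of $I$ in $A\rtimes\frS$ acts on $\sB^I$, and $\phi^I$ is equivariant. By Lemma \ref{lem:E} we have $C_0(\Sigma)\rtimes A=\sE^{[N]}$ as $A\rtimes\frS$-algebras.

\begin{defn}
We call $\phi\colon\sB\to\sC$ a \emph{power equivalence} if
\[
\id\otimes\phi^I\colon K^\Gamma_*(\sZ\otimes\sB^I)\to K^\Gamma_*(\sZ\otimes\sC^I)
\]
is an isomorphism for every $I$, every finite group $\Gamma$ mapping to the stabilizer of $I$, and every nuclear $\Gamma$-algebra $\sZ$.
\end{defn}

\begin{lem}\label{lem:power}
{\rm(i)} A homomorphism between equivariantly contractible algebras is a power equivalence.

{\rm(ii)} Let $e\in\sM_d$ be the projection onto $\sum_j\delta_j$. A homomorphism $\sB\to\sB\otimes\sM$ which is equivariantly homotopic to $f\mapsto f\otimes e$ is a power equivalence.

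{\rm(iii)} Let $(\phi',\phi,\phi'')$ be a morphism from an exact sequence $0\to\sB'\to\sB\to\sB''\to0$ to another such sequence. If $\phi'$ and $\phi''$ are power equivalences, then so is $\phi$.
\end{lem}

\begin{proof}
A family of equivariant homotopies, applied simultaneously to all tensor factors, gives a $\Gamma$-equivariant homotopy. In (i), both algebras $\sZ\otimes\sB^I$ and $\sZ\otimes\sC^I$ are therefore $\Gamma$-contractible unless $I$ is empty, and for empty $I$ the map is the identity. Part (ii) follows from stability, because $e^{\otimes I}$ is an invariant projection of rank one.

For (iii), filter $\sB^I$ by the invariant ideals
\[
\sF_k=\sum_{P\subset I,\ |P|\le k}\sB^P\otimes(\sB')^{I\setminus P},
\qquad
\sF_k/\sF_{k-1}=\bigoplus_{|P|=k}(\sB'')^P\otimes(\sB')^{I\setminus P},
\]
and filter the target in the same way. The group $\Gamma$ permutes the summands. Hence $K^\Gamma_*(\sZ\otimes\sF_k/\sF_{k-1})$ is the direct sum, over representatives $P$ of the orbits, of the groups
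\[
K_*^{\Gamma_P}\bigl(\sZ\otimes(\sB'')^P\otimes(\sB')^{I\setminus P}\bigr),
\]
where $\Gamma_P$ is the stabilizer of $P$. On such a group, the induced map is the composition of $(\phi'')^P$ and $(\phi')^{I\setminus P}$, each taken with a suitable coefficient algebra. Both are isomorphisms by hypothesis. We conclude by the five lemma and induction on $k$.
\end{proof}

\subsection{Self-duality in one variable}
The complement of $\Sigma_d$ is the union of the open sectors
\[
S_j=\{y\in\CC^\times:2\pi j/d<\arg y<2\pi(j+1)/d\},\qquad j\in\ZZ/d .
\]
Consider the $\bmu_d$-space
\[
O_d=\bigl([0,\infty)\times\CC\bigr)\setminus\bigl(\{0\}\times\Sigma_d\bigr).
\]
Let $\rho_j(y)$ be the distance from $y$ to $\CC\setminus S_j$. For $(r,y)\in O_d$, the vector
\begin{equation}\label{eq:vector}
\sum_j\bigl(r+\rho_j(y)\bigr)\delta_j
\end{equation}
is non-zero. Let $P(r,y)$ be the orthogonal projection onto it. The map $P$ is continuous, and it is equivariant because $\rho_{j+1}(\zeta y)=\rho_j(y)$. For $y\in S_j$ we have $P(0,y)=e_j$. We thus get equivariant homomorphisms
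\begin{equation}\label{eq:zigzag}
\sE_d\otimes C_0(\CC)\xleftarrow{\ \phi_d\ }C_0(O_d)\xrightarrow{\ \psi_d\ }C_0\bigl((0,\infty)\times\Sigma_d\bigr).
\end{equation}
Here $\phi_d(f)$ is $fP$ extended by zero, and $\psi_d$ is the restriction to a closed subset.

\begin{pro}\label{pro:zigzag}
The families $\phi$ and $\psi$ are power equivalences.
\end{pro}

\begin{proof}
The kernel of $\psi_d$ is $C_0([0,\infty)\times(\CC\setminus\Sigma_d))$, which is equivariantly contractible. The map from this kernel to the zero algebra is a power equivalence by Lemma \ref{lem:power}(i). Hence $\psi$ is one by Lemma \ref{lem:power}(iii).

Evaluation at $r=0$ places the source and the target of $\phi_d$ in short exact sequences. The induced maps on the ideals and on the quotients are
\begin{align*}
\phi'_d&\colon C_0((0,\infty)\times\CC)\to C_0((0,\infty)\times\CC)\otimes\sM_d,\\
\phi''_d&\colon C_0(\CC\setminus\Sigma_d)\to\sD_d\otimes C_0(\CC)=C_0(\ZZ/d\times\CC).
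\end{align*}
For $r>0$ we can scale the functions $\rho_j$ in \eqref{eq:vector} down to zero, and the vector stays non-zero. Hence Lemma \ref{lem:power}(ii) applies to $\phi'$.

The map $\phi''_d$ is the extension by zero from the open subset $\bigsqcup_j\{j\}\times S_j$. The group $\bmu_d$ permutes the components of $\ZZ/d\times\CC$ freely. So the complement of this subset is equivariantly homeomorphic to $\bmu_d\times(\CC\setminus S_0)$, with the action on the first factor. As $\CC\setminus S_0$ is homeomorphic to $[0,\infty)\times\RR$, the cokernel of $\phi''_d$ is equivariantly contractible. Thus $\phi''$ is a power equivalence by Lemma \ref{lem:power}(i) and (iii). One more application of (iii) gives the claim for $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LG}]
Let $\Gamma$ be the central extension of $H^\vee$ defined by $\omega_H$. Bott periodicity for the representation $V$ and Proposition \ref{pro:zigzag} give
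\[
K^\Gamma_*(\sE^{[N]})\cong K^\Gamma_*\bigl(\sE^{[N]}\otimes C_0(V)\bigr)
\cong K^*_{\Gamma,c}\Bigl(\prod_iO_{d_i}\Bigr)
\cong K^*_{\Gamma,c}\bigl((0,\infty)^N\times\Sigma\bigr).
\]
The logarithm identifies $(0,\infty)^N$ with the permutation representation $\RR^N$. These isomorphisms respect the decomposition under the central subgroup, and they commute with restriction and induction. We define $\Mir_H$ by composing them with Proposition \ref{pro:Takai} and Lemma \ref{lem:Pham}. Properties (i) and (ii) follow.

For $H=A$ the construction is compatible with external products, so it suffices to check (iii) for $N=1$. Let $a=\zeta^j$. By Lemma \ref{lem:E}, the class $\chi_a\kappa\in K_0(\sE_d)$ restricts to $[e_j]-[e_{j-1}]$ at $r=0$. The corresponding class in $K^0_c(O_d)$ therefore restricts to
\[
[S_j]-[S_{j-1}]\in K^0_c(\CC\setminus\Sigma_d),
\]
where $[S_j]$ is the Bott class of the sector. Now $C_0(O_d)$ is the mapping cone of $C_0(\CC\setminus\Sigma_d)\to C_0(\CC)$. Hence the composition
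\[
K^1_c(\Sigma_d)\overset{\psi_d}{\cong}K^0_c(O_d)\longrightarrow K^0_c(\CC\setminus\Sigma_d)
\]
is, up to sign, the coboundary map. It is injective because $K^1_c(\CC)=0$. The ray $\zeta^j\RR_{>0}$ separates $S_{j-1}$ from $S_j$, so the coboundary of $\theta_a$ is $\pm([S_j]-[S_{j-1}])$. The sign is independent of $j$ by rotational symmetry. This proves (iii).
\end{proof}

\section{Central charges match periods}\label{sec:CY}

\subsection{Orlov isomorphism in $K$-theory}
We return to the notation of \S\ref{subsec:hyp}.

\begin{pro}\label{pro:window}
Let $J\subset H$ and let $\tau$ be a twist of $H/J$. There is an isomorphism
\[
\Orl\colon K^*(W,H;\tau)\longrightarrow K^*(\cX_H;\tau),
\]
which commutes with restriction to subgroups containing $J$.
\end{pro}

\begin{proof}
All $K$-groups in this proof are twisted by $\tau$. Let $M^*=K^*_{\hH}(V)$. The central circle of $\hH$ acts trivially on the twist. Hence $M^*$ is the direct sum of its weight spaces for this circle. We say that the character $z\mapsto z^{-m}$ has \emph{degree} $m$. The \emph{window} $M^*_\circ\subset M^*$ is the sum of the parts of degree $0,\dots,d-1$.

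Let $\chi$ be the character of $\hH$ defined by $W(gx)=\chi(g)W(x)$. Its kernel is $H$. Consider the Euler classes
\[
\lambda_V=\sum_{i=0}^N(-1)^i{\textstyle\bigwedge^i}V^*,\qquad \lambda_\chi=1-\chi^{-1}.
\]
Since $\sum_iw_i=d$, each of them has its terms in degrees $0,\dots,d$, and its terms of degrees $0$ and $d$ are invertible. Multiplication by each of them is therefore injective on $M^*$, and by division with remainder the window is a complement to its image. The Gysin sequences of the unit spheres in $V$ and in $\chi$ now show that the restriction maps
\begin{equation}\label{eq:window}
M^*_\circ\to K^*_{\hH}(V\setminus0),\qquad M^*_\circ\to K^*_{\hH}(\hH/H)=K^*_H(V)
\end{equation}
are both isomorphisms.

Let $U=\{W\neq0\}$ and $\cK^*=K^*_{\hH}(V,U)$. Let $\cK^*_\circ\subset\cK^*$ be the preimage of the window. The map $M^*\to K^*_{\hH}(U)$ factors through $K^*_{\hH}(V\setminus0)$, so $M^*$ and $M^*_\circ$ have the same image. It follows that
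\begin{equation}\label{eq:les}
\cdots\to K^{i-1}_{\hH}(U)\to\cK^i_\circ\to M^i_\circ\to K^i_{\hH}(U)\to\cdots
\end{equation}
is exact.

Let $F=W^{-1}(1)$. By homogeneity, $U$ retracts onto $\hH\times_HF$ and $V^+$ retracts onto $F$. Hence the restriction $K^*_{\hH}(U)\to K^*_H(V^+)$ is an isomorphism. The sequence \eqref{eq:les} maps to the long exact sequence of the $H$-pair $(V,V^+)$ and to that of the $\hH$-pair $(V\setminus0,U)$. By \eqref{eq:window} and the five lemma, we get isomorphisms
\[
K^*_H(V,V^+)\xleftarrow{\ \cong\ }\cK^*_\circ\xrightarrow{\ \cong\ }K^*_{\hH}(V\setminus0,U)\cong K^*_{\hH}(L).
\]
The last one is the Thom isomorphism of the smooth divisor $L$, with the Koszul complex of $W$ as Thom class. All these maps commute with restriction to subgroups containing $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CY}]
Set $\Mir=\Orl\circ\Mir_H\circ\Orl^{-1}$.
\end{proof}

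\subsection{Central charges of Koszul classes}
From now on we are in the situation of \S\ref{subsec:Gamma}. Let $t$ be the character $z\mapsto z^{-1}$ of $U(1)$ or of $J$. It corresponds to $\mathcal O(-1)$ on $\PP=\PP^{N-1}$. Define
\[
\varpi_m(u)=\sum_{k\ge1}\frac{(-1)^{k-1}\zeta^{mk}u^k}{(k-1)!\,\Gamma(1-\frac kN)^N}.
\]
The terms with $N\mid k$ vanish. We use the letter $\kappa$ also for the restriction of the Koszul class to $J$.

\begin{lem}\label{lem:Z}
The classes $t^{-m}\kappa$ span $K^0(W,J)\otimes\QQ$. The continuation of $Z(\Orl(t^{-m}\kappa))$ along $\gamma$ is $-\frac{2\pi\iu}N\varpi_m(u)$.
\end{lem}

\begin{proof}
The group $K^0(W,J)\cong K^0(X)$ has rank $N-1$, because $\dim X=N-2$ is odd. The images $t^{-m}(1-t)^N$ of our classes in $\ZZ[t]/(1-t^N)$ span a subgroup of rank $N-1$. This gives the first claim.

Let $E=\Orl(t^{-m}\kappa)$. By the construction of $\Orl$, the push-forward of $E$ to $\PP$ is represented by the polynomial $q(t)$ of degree less than $N$ with
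\[
q(t)\equiv t^{-m}(1-t)^N \pmod{1-t^N}.
\]
Let $N\nmid k$ and $g(y)=\zeta^ky/(\zeta^ky-1)$. Since $c_1(X)=0$ and $\dim X$ is odd, the Riemann-Roch theorem gives
\[
\int_X\ch(E^\vee)\,g(e^p)\Td_X=-\int_X\ch(E)\,g(e^{-p})\Td_X
=\Res_{t=1}\frac{q(t)\,g(t)}{(1-t)^N}\frac{dt}t .
\]
The form on the right has no pole at $0$ because $g(0)=0$, and none at $\infty$ because $\deg q<N$. Its only other pole is $t=\zeta^{-k}$. By the residue theorem, the integral equals
\[
-\frac{q(\zeta^{-k})}{(1-\zeta^{-k})^N}=-\zeta^{mk}.
\]
The second claim now follows from \eqref{eq:MB}.
\end{proof}

\subsection{Periods of thimble classes}
The intersection pairing identifies $H^N(V,V^+;\QQ)$ with $H_N(V,V^-;\QQ)$. For $\beta\in K^1(W,\{1\})$, let $\Delta_\beta$ be the class corresponding to $\ch\beta$. We represent it by a cone going to infinity in $V^-$, transport it over the disc $|u|<N$, and set
\[
\Osc(\beta)=\int_{\Delta_\beta}e^{W_u}\,dx .
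\]
For an equivariant class, $\Osc$ is defined by first forgetting the group.

\begin{lem}\label{lem:osc}
If $\det a=\zeta^m$, then $u\Osc(\theta_a)=\pm(2\pi\iu/N)^N\varpi_m(u)$, with a sign independent of $a$.
\end{lem}

\begin{proof}
Let $a=(\zeta^{j_1},\dots,\zeta^{j_N})$. Consider the path $\Delta_j=\zeta^{j+1/2}\RR_{\ge0}-\zeta^{j-1/2}\RR_{\ge0}$. Once its corner is pushed off the origin, it meets $\Sigma_N$ transversally in a single point, which lies on $\zeta^j\RR_{>0}$. Hence $\Delta_{\theta_a}=\pm\prod_i\Delta_{j_i}$. On this cycle we have
\[
W=-\sum_i|x_i|^N,\qquad |u\,x_1\cdots x_N|\le\frac{|u|}N\sum_i|x_i|^N .
\]
So the same cycle can be used for all $|u|<N$, and we may integrate the power series in $u$ term by term. The lemma follows from
\[
\int_{\Delta_j}x^{k-1}e^{x^N}dx
=\zeta^{jk}\,\frac{2\iu\sin(\pi k/N)\,\Gamma(k/N)}N
=\frac{2\pi\iu}N\,\frac{\zeta^{jk}}{\Gamma(1-\frac kN)} .
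\qedhere
\]
\end{proof}

\begin{lem}\label{lem:res}
There is a constant $C_0\ne0$ such that, for all $\beta\in K^1(W,J)$,
\[
\Osc(\beta)=C_0\int_{X_u}\ch(\Orl\beta)\wedge\Omega_u .
\]
\end{lem}

\begin{proof}
We have $K^1_J(V)=0$ and $F/J=\PP\setminus X$. Thus $\beta$ is the coboundary of a class $\beta'\in K^0_J(V^+)=K^0(\PP\setminus X)$. By construction, $\Orl\beta$ is the coboundary of $\beta'$ in $K^1(\PP,\PP\setminus X)=K^1(X)$. Let $b\in H^{N-1}(\PP\setminus X,\QQ)$ be the top component of $\ch\beta'$. The only odd cohomology of $X$ is in degree $N-2$. So, up to universal signs, $\ch(\Orl\beta)$ and $\ch\beta$ are the images of $b$ under the residue isomorphism and the coboundary isomorphism
\[
H^{N-1}(\PP\setminus X)\cong H^{N-2}(X),\qquad
H^{N-1}(\PP\setminus X)=H^{N-1}(F)^J\cong H^N(V,V^+)^J .
\]
Let $\sigma_1(b)\in H_{N-2}(X,\QQ)$ be the Poincar\'e dual of the residue of $b$. The integral on the right-hand side of the lemma is $\pm\int_{\sigma_1(b)}\Omega_u$.

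The cycle $\Delta_\beta$ is the cone over a cycle $c$ in $W_u^{-1}(-1)$ whose class is $J$-invariant. The image of $c$ in $\PP\setminus X_u$ is homologous to the tube over a unique class $\sigma_2(b)\in H_{N-2}(X_u,\QQ)$. Integrating first in the radial direction, we find
\[
\Osc(\beta)=\pm\frac1N\int_c\frac{\iota\,dx}{W_u}=\pm\frac{2\pi\iu}N\int_{\sigma_2(b)}\Omega_u .
\]

The isomorphisms $\sigma_1,\sigma_2\colon H^{N-1}(\PP\setminus X)\to H_{N-2}(X)$ are defined topologically for every non-singular form of degree $N$. They are therefore isomorphisms of local systems on the space of such forms. By Picard-Lefschetz theory, the local system $H_{N-2}(X,\CC)$ is irreducible. Schur's lemma shows that $\sigma_2$ is a constant multiple of $\sigma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
The group $J^*=A\cap SL_N$ preserves $e^{W_u}dx$. Hence
\begin{equation}\label{eq:ind}
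\Osc\circ\ind_{G'}^{J^*}=[J^*:G']\,\Osc\qquad\text{for every }G'\subset J^*.
\end{equation}
If $\det a=\zeta^m$, then $\chi_a$ restricts to $t^{-m}$ on $J$. Parts (ii) and (iii) of Theorem \ref{thm:LG} give
\[
\Mir_J(t^{-m}\kappa)=\pm\ind_{\{1\}}^{J^*}\theta_a .
\]
By \eqref{eq:ind} and Lemmas \ref{lem:Z} and \ref{lem:osc}, there is a constant $C_1\neq0$ such that
\begin{equation}\label{eq:base}
Z(\Orl\alpha)=C_1\,u\Osc(\Mir_J\alpha)\qquad\text{for all }\alpha\in K^0(W,J).
\end{equation}

Now let $E=\Orl\alpha$ with $\alpha\in K^0(W,H)$. Then $\pi^*E=\Orl(\res^H_J\alpha)$. Parts (i) and (ii) of Theorem \ref{thm:LG} give
\[
\Mir_J(\res^H_J\alpha)=\ind_{G^*}^{J^*}\res^{H^\vee}_{G^*}\Mir_H\alpha .
\]
Using \eqref{eq:base} and \eqref{eq:ind}, we obtain $Z(\pi^*E)=C_1[J^*:G^*]\,u\Osc(\Mir_H\alpha)$. It remains to apply Lemma \ref{lem:res} to $\beta=\res^{H^\vee}_J\Mir_H\alpha$, for which $\Orl\beta=\pi^*\Mir E$.
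\end{proof}

\section{Mirror symmetry for the Aspinwall-Morrison pair}\label{sec:AM}

Here we prove Theorem \ref{thm:AM}, in the notation of \S\ref{subsec:AM}. We have $J=G_1$. The sum of the values of a polynomial of degree less than $4$ on $\ZZ/5$ is zero. By counting elements we deduce that $G_2^*=G_3$. So the admissible group $H=G_2\rtimes\ZZ/5$ has the mirror $H^\vee=G_3\rtimes\ZZ/5$. By Remark \ref{rem:parity}, the twist is a shift of degree by $5$.

\subsection{Fixed points}\label{subsec:fixed}
Let $g=as\in H^\vee$ with $s\ne1$. Then $g^5=\det a=1$. An eigenvector of $g$ can therefore be normalized so that all its co-ordinates lie in $\bmu_5$. At such a point $W_u\in5-u\bmu_5$ is non-zero. Hence $g$ has no fixed point on $X_u$.

Next let $g=(\zeta^{q(i)})_i$ be diagonal. If $\deg q=1$, then $g$ fixes only the co-ordinate points of $\PP^4$, and these are not on $X_u$. If $\deg q=2$, then $q$ takes some value twice. In that case $g$ fixes a line pointwise and has a fixed point on $X_u$.

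Thus $\Gamma_1$ acts freely and $\cX_H=\ovX$. The elements of $\Gamma_2$ having fixed points generate $G_3/G_1$. By \cite{Arm}, the fundamental group of $X_u/\Gamma_2$ is $\ZZ/5$. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}. Therefore
\begin{equation}\label{eq:pi1}
\pi_1(\ovX)\cong(\ZZ/5)^2,\qquad \pi_1(Y_u)\cong\ZZ/5 .
\end{equation}

\subsection{$K$-groups and Hodge structures}
The group $\Gamma_2$ preserves $\Omega_u$. By Bridgeland-King-Reid \cite[Theorem 1.2 and \S10]{BKR}, $Y_u$ is a crepant resolution, and the Fourier-Mukai transform defined by the universal cluster is an isomorphism of topological $K$-groups
\begin{equation}\label{eq:BKR}
K^*(Y_u)\cong K^*_{\Gamma_2}(X_u).
\end{equation}
The $Y_u$ form a smooth family, because the action on the family $\{X_u\}$ can be linearized locally along the fibres. So \eqref{eq:BKR} is an isomorphism of local systems. Together with Theorem \ref{thm:CY}, it proves part (i).

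Since $H^1(Y_u,\ZZ)=0$ and $H^6(Y_u,\ZZ)$ is torsion-free, the Atiyah-Hirzebruch spectral sequence gives an exact sequence
\begin{equation}\label{eq:AH}
0\to H^5(Y_u,\ZZ)\to K^1(Y_u)\to H^3(Y_u,\ZZ)\to0 .
\end{equation}
Here $H^5(Y_u,\ZZ)=H_1(Y_u,\ZZ)$ is finite, and modulo torsion the second map is the Chern character. Transporting along $\gamma$, we obtain an isomorphism of lattices
\[
\Phi\colon K^0(\ovX)/\Tors\longrightarrow H^3(Y_u,\ZZ)/\Tors
\]
for large $u$. The map $H^3(Y_u,\QQ)\to H^3(X_u,\QQ)$ induced by \eqref{eq:BKR} is given by an algebraic correspondence, so it is a morphism of Hodge structures. Its adjoint sends $Cu\,\Omega_u$ to a holomorphic $3$-form $\eta_u$ on $Y_u$. Theorem \ref{thm:period} now reads
\begin{equation}\label{eq:match}
Z(\pi^*E)=\int_{Y_u}\Phi(E)\wedge\eta_u,\qquad E\in K^0(\ovX).
\end{equation}

Next we identify the A-model of $\ovX$. A stable map of genus zero to $\ovX$ lifts to $X$. The moduli space of stable maps of a given degree to $X$ is thus an \'etale cover of degree $25$ of the one for $\ovX$, and the virtual class pulls back. The Gromov-Witten invariants and the Poincar\'e pairing of $\ovX$ are both those of $X$ divided by $25$. Hence $\pi^*$ identifies the two quantum connections. It also identifies the Gamma classes. The $\hGamma$-integral structure of $\ovX$ therefore consists of the sections $\frs(\pi^*E)$, $E\in K^0(\ovX)$.

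By \S\ref{subsec:Gamma}, the left-hand side of \eqref{eq:match} is the pairing of $\frs(\pi^*E)$ with a generator $\xi$ of $F^3$. Near the large radius limit, $\xi$ and its first $k$ derivatives are independent and span $F^{3-k}$, for $k\le3$. By \eqref{eq:match}, the first three derivatives of $\eta_u$ together with $\eta_u$ are independent too. Since $b_3(Y_u)=4$ and $h^{3,0}(Y_u)=1$, Griffiths transversality shows that they span the Hodge filtration of $Y_u$ in the same way. On each side, $F^{k+1}$ is the annihilator of $F^{3-k}$ under the polarization. Differentiating \eqref{eq:match}, we conclude that $\Phi$ preserves the Hodge filtrations. It also commutes with the monodromy around $u=\infty$, because on both sides a flat section is determined by its period \eqref{eq:match}.

It remains to compare the polarizations. Let $B$ be a flat alternating form with $B(\xi,\xi')=0$, and put $y=B(\xi,\xi''')$. Differentiation gives
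\[
B(\xi,\xi'')=0,\qquad B(\xi',\xi'')=-y,\qquad B(\xi',\xi''')=-y',\qquad B(\xi,\xi'''')=2y' .
\]
As $\xi''''$ is a combination of the lower derivatives, the last equality is a linear differential equation of order one for $y$, independent of $B$. One more differentiation expresses $B(\xi'',\xi''')$ in terms of $y$. So $B$ is unique up to a scalar. The Euler pairing and the intersection form are both unimodular by Poincar\'e duality, hence they agree up to sign. This proves part (ii).

\subsection{Torsion}
Both threefolds have $h^{0,1}=h^{0,2}=0$, so their Brauer groups are the torsion subgroups of $H^3(\,\cdot\,,\ZZ)$. Consider the Cartan-Leray spectral sequence of $X\to\ovX$. Its terms $E_2^{2,1}$ and $E_2^{1,2}$ vanish, and $E_2^{3,0}=H^3(\Gamma_1,\ZZ)\cong\ZZ/5$. The two generators of $\Gamma_1$ lift to matrices whose commutator is $\zeta^{\pm1}$. Hence $\mathcal O(1)$ has no linearization, and the class $p$ does not descend to $\ovX$. The differential $H^2(X,\ZZ)\to H^3(\Gamma_1,\ZZ)$ is thus surjective. It follows that $H^3(\ovX,\ZZ)$ injects into the torsion-free group $H^3(X,\ZZ)$, and $\Br(\ovX)=0$.

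By Poincar\'e duality, $H^4(\ovX,\ZZ)$ is torsion-free as well. The Atiyah-Hirzebruch spectral sequence shows that $c_1$ embeds $\Tors K^0(\ovX)$ in $\Tors H^2(\ovX,\ZZ)\cong(\ZZ/5)^2$. The embedding is onto, because $[\mathcal L]-1$ is a torsion class for every flat line bundle $\mathcal L$. By part (i),
\[
\Tors K^1(Y_u)\cong\Tors K^0(\ovX)\cong(\ZZ/5)^2 .
\]
Finally, \eqref{eq:pi1} and \eqref{eq:AH} show that $\Tors H^3(Y_u,\ZZ)$ is the quotient of this group by a subgroup of order $5$. Hence $\Br(Y_u)\cong\ZZ/5$. This proves part (iii) and completes the proof of Theorem \ref{thm:AM}. \qed

\end{document}
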